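# Intermittency in Turbulence: the renormalized exponents of the multiplicative random process in space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent multiplicative process of Benzi, Biferale and Toschi, whose scaling exponents have so far been described by a formula with a fitted shift $\alpha$. Under an explicit moment condition, we prove that its structure functions and its short-time increments obey power laws. We then compute the exponents, with no free parameter, in two regimes: to all orders in the ratio of consecutive turnover times, and, at fixed ratio, to first order in the probability of rare multipliers. The fitted formula turns out not to be exact. For a rare binomial multiplier it holds to leading order, and $\alpha$ is given by an explicit series.

## 1 Introduction

The multifractal description of turbulence rests on the invariance of the inviscid equations under $r\to\lambda r$, $u\to\lambda^hu$, $t\to\lambda^{1-h}t$, with $h$ arbitrary [1]. Its simplest realization is a random multiplicative process [2]. One introduces the scales $l_n=\lambda^{-n}$ and writes the velocity fluctuations as $w_n=A_nw_{n-1}$, with independent, identically distributed positive multipliers. The moments of $w_n$ then scale with the bare exponents

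$$\zeta_0(p)=-\log_\lambda \mathbb E A^p. \tag{1}$$

Such a process has no dynamics, whereas the Navier–Stokes equations suggest that a fluctuation should live for its own turnover time $\tau_n=l_n/w_n$ [3, 4]. Benzi, Biferale and Toschi [5] imposed this directly. At each update of level $n$ they draw a new multiplier, set $w_n=Aw_{n-1}$, and hold this value for the time $l_n/w_n$. Their simulations showed power laws with renormalized exponents $\zeta_R(p)$. Freezing $w_{n-1}$ gives the case $\alpha=1$ of the formula

$$\zeta_R(p)=\zeta_0(p-\alpha)-\zeta_0(-\alpha). \tag{2}$$

For the full process they proposed (2) with an adjustable $\alpha$, and fitted $\alpha\approx2$ for log-normal multipliers.

The process was later used as a closure for shell models [6] and approximated by a Gibbs measure [7]. Both works take its statistics from simulations. Mailybaev has solved a different intermittent model exactly [8] and has identified anomalous exponents with Perron–Frobenius eigenvalues [9]. That idea has led to perturbative exponents for stochastic shell models, assuming that a hidden symmetry is statistically restored [10]. For the process of [5], we know of no proof that the exponents exist and no calculation of them beyond $\alpha=1$.

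The aim of this paper is to supply both. In Section 2 we prove the power laws in space and in time (Theorem 1). The exponent appears as a Perron–Frobenius eigenvalue, in the spirit of [9], and the required spectral gap is proved. In Section 3 we obtain a closed formula for $\zeta_R(p)$ which disproves (2) (Theorem 2), and we compute $\alpha$ in a regime where (2) holds to leading order (Theorem 3). In Section 4 we discuss the scope of these results.

## 2 Multi-scale and multi-time scaling of the signal

We take $w_0=1$ and work with turnover times. Put $X=1/(\lambda A)$, and assume that $m_s=\mathbb EX^s$ is finite for all real $s$. Level 0 is the partition of $[0,\infty)$ into unit intervals, so that $\tau_0=1$. The clock of level $n\ge1$ updates at the times

$$t_0=0,\qquad t_{i+1}=t_i+X_i\,\tau_{n-1}(t_i),$$

with independent $X_i$, and $\tau_n(t)=t_{i+1}-t_i$ on $[t_i,t_{i+1})$. With $w_n=l_n/\tau_n$, this is the algorithm of [5].

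We call the intervals $[t_i,t_{i+1})$ *eddies*. An eddy is a *child* of the eddy of the previous level in which it starts. A child can outlive its parent, and a short eddy can be skipped altogether. Different families therefore interact.

To describe the interaction, let a *block* $[a_0,b_0)$ be a finite run of consecutive eddies of one level. Let $a_j$ be the first update, $j$ levels below, at or after $a_{j-1}$, and define $b_j$ in the same way. Generation $j$ of the block tiles the possibly empty interval $[a_j,b_j)$. We call

$$u=(a_j-a_{j-1})_{j\ge1},\qquad v=(b_j-b_{j-1})_{j\ge1}$$

the *input* and the *output* of the block, and write $|u|=\sum_j u_j$. The output of a block is the input of the next one.

Attach the multipliers to the nodes of the family tree. The input of a block is then independent of the multipliers of its descendants, and together they determine those descendants and the output. We can thus study a block with a prescribed input.

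The number $N$ of children of an eddy $I$ is a stopping time. Wald's identity gives, conditionally on the level of $I$ and on its input,

$$\mathbb E\sum_{J\text{ child of }I}F(|J|/|I|)=\mathbb EN\;\mathbb EF(X),\qquad \mathbb EN\le U:=\sum_{i\ge0}\mathbb P(X_1+\dots+X_i<1). \tag{3}$$

For $k>1$ set

$$x_+=(Um_k)^{1/k},\qquad x_-=(Um_{-k})^{-1/k}\le x_+ .$$

For a unit eddy with any input, iteration of (3) yields

$$\mathbb E\sum_{J\text{ in generation }j}|J|^{\pm k}\le x_\pm^{\pm jk}. \tag{4}$$

We denote by $L_j^+$ and $L_j^-$ the largest and smallest lengths in generation $j$. Empty generations contribute zero to all expressions involving them.

Consider a random collection of at most $cN$ tuples $(J_1,\dots,J_d)$ of descendants, with $J_i$ in generation $j_i$ and no eddy used more than $c$ times. If $\sum|s_i|\le k$, Hölder's inequality and (4) give

$$\mathbb E\sum_{\text{tuples}}\prod_i|J_i|^{s_i}\le cU\prod_i x_{\operatorname{sign}s_i}^{\,j_is_i}. \tag{5}$$

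Angular brackets denote $\lim T^{-1}\mathbb E\int_0^T dt$. The symbol $\overline\sum$ denotes $\lim T^{-1}\mathbb E$ of a sum over descendants of the first $T$ unit eddies. These limits are taken along a fixed free ultrafilter; in Theorem 1 the structure functions turn out to be ordinary limits.

Throughout, $p\ge0$ and $r=1-p$. We have

$$S_p(n)=\langle w_n^p\rangle=l_n^pZ_n,\qquad Z_n=\overline{\sum}_{I\text{ of level }n}|I|^r. \tag{6}$$

Indeed, a descendant of $[i,i+1)$ ends after $T$ only if the lengths along its ancestral line add up to more than $T-i$. By (3) and Markov's inequality, such eddies contribute $O(1/(T-i))$, hence $O(\log T)$ in total.

We shall often sum an expression of degree $r$ in the lengths over tuples of nearby eddies, of levels $\ge n$, which do not all descend from one eddy of level $n$. We sort the tuples by their last common ancestor, at level $n-j$. Suppose that a unit ancestor contributes at most $B_j$ on average, whatever its input. Then the whole sum is at most

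$$2\sum_{j=0}^nB_jZ_{n-j}. \tag{7}$$

The factor 2 and the term $j=0$ account for tuples with no common ancestor. To treat these, regard the first $T$ unit eddies as the children of a fictitious root and replace $\mathbb E$ by $\mathbb E/T$. The bounds (4) and (5), and each bound $B_j$ below, hold for this root by the same proof, with $j-1$ in place of $j$.

Our regularity assumption, which includes log-normal multipliers, is the following.

**(H)** $X$ has a bounded, continuous, strictly positive density on $(0,\infty)$, and all $m_s$ are finite.

**Theorem 1.** *Assume (H), and suppose that for some $k\ge p+3$*

$$x_+^{p+1}<x_-^p. \tag{8}$$

*Then there are an exponent $\zeta_R(p)$ and a constant $0<c_p<\infty$ such that*

$$S_p(n)=(c_p+o(1))\,l_n^{\zeta_R(p)},\qquad n\to\infty. \tag{9}$$

*If $p>1$, there is also a constant $0<c'_p<\infty$ such that*

$$\lim_{\tau\downarrow0}\frac{\langle|w_n(t+\tau)-w_n(t)|^{p-1}\rangle}{\tau}=(c_p'+o(1))\,l_n^{\zeta_R(p)-1}. \tag{10}$$

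Equation (10) is the first-derivative bridge relation [3, 11] for a jump signal. The case $p=3$ is the dynamical constraint tested numerically in [5].

For log-normal multipliers, $\zeta_0(p)=ph_0-\sigma^2p^2/2$ and $x_\pm=\lambda^{h_0-1}(U^{1/k}\lambda^{k\sigma^2/2})^{\pm1}$. Take $k=1/\sigma$. For any $\lambda>1$ and $h_0<1$, condition (8) then holds for small $\sigma$ and all $p\le c(\lambda,h_0)/\sigma$.

*Proof.* Condition (8) implies $x_+<1$. Fix $0<\vartheta<x_-$ and $x_+<\theta<1$, and put $\Gamma=x_+x_-^{-p}$. Steps 1–3 show that a block forgets its input. Steps 4–6 turn this into a spectral gap.

*Step 1: merging two clocks.* Condition on one level, and let $I$ be one of its eddies, of length $L$. Start a clock of the next level before $I$. Suppose that all eddies from the starting one up to $I$ have length at most $2L$. We claim that the clock updates inside $I$ with probability bounded below.

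By (3), the probability of jumping over $I$ with a multiplier $X>M$ is at most

$$U\,\mathbb E[X^2;X>M]\sum_{I'}\frac{|I'|^2}{(L+\operatorname{dist}(I',I))^2}\le18\,U\,\mathbb E[X^2;X>M],$$

where $I'$ runs over the preceding eddies and the sum is bounded by an integral. Choose $M$ so that this is at most $1/2$.

Whenever a jump over $I$ with $X\le M$ is possible, the values of $X$ that land in $I$ form a subinterval of $[0,M]$ of length at least $1/2$. Its probability is at least some $c_1>0$. Summing over the steps of the clock gives $1/2\le(1+1/c_1)\,\mathbb P(\text{update in }I)$, which proves the claim.

By (H), two clocks that have updated inside the same eddy can be coupled to share their next update with probability bounded below. From then on they can be kept equal.

*Step 2: loss of memory.* Fix $\eta,D>0$. Call a block *$K$-fine* if its total length lies in $[\eta/3,D]$ and its eddies have lengths in $[\vartheta^K,\theta^K]$. For such a block, compare the input $0$ with any input satisfying $|u|\le\eta/6$. We claim that the total variation distance between the outputs tends to zero uniformly as $K\to\infty$.

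By (4) and Markov's inequality, there are $0<\vartheta_1<\theta_1<1$ such that, with probability $1-o(1)$, every generation $j$ of both copies has all its lengths in $[\vartheta_1^{K+j},\theta_1^{K+j}]$. We declare failure if this is violated.

Suppose that generation $j$ agrees in the two copies after a time $T_j$, starting from $T_0=a_0+\eta/6$. Cut the subsequent time into windows of length $\theta_1^{K+j}$. Let $H_i$ be the largest length of an eddy of generation $j$ starting in window $i$.

Among any $C(K+j)$ consecutive windows, one satisfies $2H_i\ge\max(H_{i-1},H_{i-2})$, since otherwise $H_i$ would fall below $\vartheta_1^{K+j}$. Run both clocks of generation $j+1$ to their first updates in window $i-1$. Step 1, applied to the eddy of length $H_i$, merges them with probability at least $c>0$.

We make $K+j$ such trials in disjoint groups of windows. They all fail with probability at most $(1-c)^{K+j}$, and they take a time $T_{j+1}-T_j\le C(K+j)^2\theta_1^{K+j}$. Both bounds sum over $j$ to $o(1)$. With probability $1-o(1)$, all generations therefore merge before $b_0$, and the outputs agree.

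*Step 3: a reference law.* Let $\nu$ be the law of the output of a unit eddy with zero input. Call a block, with its input, *$\eta$-regular* if it has at most $1/\eta$ eddies, their lengths lie in $[\eta,1/\eta]$, and $a_0+|u|\le b_0-\eta$. We claim that its output law:

- (a) is equivalent to $\nu$;
- (b) is bounded by $C(\eta,\epsilon)\nu$ plus a measure of mass $\epsilon$, for every $\epsilon>0$.

Put $b_0=0$. Let $\omega$ consist of $b_1,\dots,b_{K-1}$ and the updates of generation $K$ in $[-\eta/2,b_K]$. These updates delimit a block $\mathcal B_\omega$. The original output consists of $v_1,\dots,v_K$, which are functions of $\omega$, followed by the output of $\mathcal B_\omega$.

The input of $\mathcal B_\omega$ has norm at most $\sum_{j>K}L_j^+$. Take $D$ and then $K$ large. By (4), with probability at least $1-\epsilon$, the block $\mathcal B_\omega$ is $K$-fine and its input has norm at most $\eta/6$. On this event, Step 2 puts the conditional output law within $\epsilon$ of a kernel $Q(\omega,\cdot)$ which does not depend on the original block.

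By (H), $\omega$ has a positive Lebesgue density on the set of admissibly ordered configurations. Discard the event, of probability at most $\epsilon$ for large $M$, that some length in the first $K$ generations lies outside $[1/M,M]$. The number of coordinates, their range and their density are then uniformly bounded. Hence a single finite measure dominates all $\eta$-regular output laws, up to mass $O(\epsilon)$.

Now let a set $E$ have positive probability for one regular block, and take $\epsilon$ much smaller than this probability. The fine configurations with $Q(\omega,E)>2\epsilon$ have positive Lebesgue measure. They thus have positive probability for any other $\eta$-regular block.

Given such a configuration and the first $K$ generations, the input of $\mathcal B_\omega$ has norm at most $\eta/6$ with positive probability. Indeed, (H) allows all the preceding eddies of generation $K+1$ to be very short, and then (4) applies. So $E$ has positive probability for the second block too. This proves (a).

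To obtain (b), replace the dominating measure by its absolutely continuous part with respect to $\nu$, and truncate the density.

*Step 4: the transfer operator.* For a unit eddy with summable input $u$, define

$$\mathcal L\phi(u)=\mathbb E_u\sum_{J\text{ child}}|J|^r\,\phi(u^J/|J|),$$

where $u^J$ is the input of $J$. Then $\mathcal L^j$ is the same sum over generation $j$. We use the norm $\sup|\phi|/V$, where $V(u)=1/(1+|u|)$.

All descendants of $[0,1)$ lie in $[0,\Sigma]$, where $\Sigma=1+\sum_{j\ge1}L_j^+$ has a uniformly bounded $k$-th moment. If $J$ starts at $s$, then $|u^J|\ge d_J:=(|u|-s)_+$. Consequently

$$\frac{V(u^J/|J|)}{V(u)}\le\frac{(1+|u|)|J|}{|J|+d_J}\le\begin{cases}3|J|,&|u|>2\Sigma,\\[2pt] 3\Sigma\,|J|/(|J|+d_J),&|u|\le2\Sigma.\end{cases} \tag{11}$$

The sum over generation $j$ of $|J|^r$ times (11) is at most $3\Sigma^2(L_j^-)^{-p}$. This variable is uniformly integrable as $u$ varies. In particular, $\mathcal L$ is bounded.

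Call $J$ *screened* if an earlier eddy of its generation starts at or after $|u|$. All but two of the unscreened eddies end before $|u|$, and for these

$$\frac{|J|}{|J|+d_J}\le\int_J\frac{dt}{L_j^-+|u|-t}.$$

The unscreened part of $\mathcal L^j$ therefore has norm at most

$$\sup_u\mathbb E_u\Big[3\Sigma\,\big(2+\log(1+2\Sigma/L_j^-)\big)\,L_j^+(L_j^-)^{-p}\Big]\le Cj\,\Gamma^j,$$

by Hölder's inequality, (4) and $k\ge p+3$.

If $J$ is screened, $u^J/|J|$ is the output of the rescaled block of its predecessors in generation $j$. Consider the event that all lengths in the first $j$ generations lie in $[1/M,M]$. On it, these blocks are $\eta$-regular with $\eta=\eta(M,j)$, their number is bounded, and they exist only for bounded $|u|$. Uniform integrability makes the complementary event negligible as $M\to\infty$. Step 3 now gives nonnegative kernels such that

$$\mathcal L^j=P_j+R_j,\qquad P_j(u,\cdot)\le C_jV(u)\,\nu,\qquad\|R_j\|\le Cj\,\Gamma^j. \tag{12}$$

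The operator $P_j$ factors through $L^2(\nu)$, so it is weakly compact. On a space of bounded measurable functions, a product of two weakly compact operators is compact (the Dunford–Pettis property [12]). In the expansion of $(P_j+R_j)^n$, the terms not covered by this fact have total norm at most $\|R_j\|^n+n\|P_j\|\|R_j\|^{n-1}$. Letting $n$ and then $j$ tend to infinity, we find that the essential spectral radius of $\mathcal L$ is at most $\Gamma$. This way of deducing quasi-compactness from domination is classical; see [13].

*Step 5: large inputs.* Call an eddy $J$ of level $n$ *late* if $|u^J|>M|J|$, where $M\ge1$. Then $u_i^J>M(1-\theta)\theta^{i-1}|J|$ for some $i$. The eddy $J'$ of level $n+i$ that ends at $a_i(J)$ has length at least $u_i^J$, and it descends from a predecessor of $J$.

Let the last common ancestor of $J$ and $J'$ be a unit eddy, with $J$ in generation $j$. Let $I'$ be the child from which $J'$ descends. Put

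$$\Xi(I')=\sum_{i\ge1}\theta^{-i}L^+_{j+i}(I'),$$

where the maxima are restricted to descendants of $I'$. Then $|J|\le C\,\Xi/M$, and $J$ starts within $\Xi$ of the end of the generation-$j$ descendants of $I'$.

By (5), these eddies $J$ have mean total length at most $C\,\mathbb E\sum_{I'}\Xi\le Cx_+^j$. Summing over them, we obtain

$$\mathbb E\sum|J|^r\le\Big(\mathbb E\sum|J|\Big)^{1-\frac p{k+1}}\Big(\mathbb E\sum|J|^{-k}\Big)^{\frac p{k+1}}\le C\,\Gamma^j .$$

For fixed $j$, their mean total length tends to zero as $M\to\infty$, uniformly in the input. Indeed, either $|J|\le CM^{-1/2}$, which is controlled by (4), or $\Xi\ge M^{1/2}$, which is controlled by $\mathbb E\sum_{I'}\Xi^2\le C$. By (7),

$$Z_n^{\rm late}\le\sum_{j=0}^nB_j(M)Z_{n-j},\qquad B_j(M)\le C\Gamma^j,\qquad \lim_{M\to\infty}B_j(M)=0. \tag{13}$$

The inputs of successive level-0 eddies form a Markov chain. Let $\pi$ be the ultrafilter limit of its averaged laws. It is invariant, and (13) with $n=0$ shows that $\pi(|u|>M)\to0$.

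A block of $M+1$ unit eddies with $|u|\le M$ is regular. So (b) shows that $\pi$ is countably additive, and (a) shows that every invariant probability is equivalent to $\nu$. Two distinct invariant probabilities would produce two mutually singular ones, so $\pi$ is unique. Thus $Z_n=\pi\mathcal L^n1$ is an ordinary limit.

The eddies that are not late contribute at most $(1+M)\pi\mathcal L^nV$ to $Z_n$. Given $z'>\Gamma$, choose $M$ with $\sum_jB_j(M)z'^{-j}\le1/2$. Induction in (13) gives

$$\pi\mathcal L^nV=O(z'^n)\quad\Longrightarrow\quad Z_n=O(z'^n). \tag{14}$$

On the other hand, Jensen's inequality and (4) give

$$Z_n=\langle\tau_n^{-p}\rangle\ge\langle\tau_n^{k-1}\rangle^{-p/(k-1)}\ge x_+^{-np}.$$

Since $x_+^{-p}>\Gamma$ by (8), the spectral radius $z$ of $\mathcal L$ satisfies $z\ge x_+^{-p}>\Gamma$.

*Step 6: the leading eigenvalue.* Call $u$ *alive* if $u_1<1$; otherwise $\mathcal L(u,\cdot)=0$. If $u$ is alive, the first child can be arbitrarily long, so screened eddies can occur in every generation $i\ge2$. By (a), $\nu$ is then absolutely continuous with respect to $\mathcal L^i(u,\cdot)$.

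When the spectral radius of a positive operator on a Banach lattice exceeds its essential spectral radius, it is an eigenvalue, with a nonnegative eigenvector $\psi$ and a nonnegative eigenfunctional $\mu$ (Krein–Rutman; see [12]). Fix $j$ with $\|R_j\|<z^j$. Then

$$\psi=(z^j-R_j)^{-1}P_j\psi,\qquad \mu=\mu P_j(z^j-R_j)^{-1}.$$

The first identity gives $\nu(\psi)>0$, and hence $\psi>0$ on alive inputs. The second shows that $\mu$ is a measure. It must charge the alive inputs, so we may normalize $\mu(\psi)=1$.

Suppose that $\mathcal L\phi=z\chi\phi$ with $|\chi|=1$ and $\mu(\phi)=0$. The last condition is automatic if $\chi\ne1$. We have $\mathcal L^i|\phi|\ge z^i|\phi|$, with equality $\mu$-almost everywhere. Equality for $i=2,3$ at an alive input forces $\phi$ to have constant argument $\nu$-almost everywhere.

If $\nu(|\phi|)>0$, comparing $i=2$ with $i=3$ gives $\chi=1$. After multiplication by a constant, $\phi=(z^j-R_j)^{-1}P_j\phi\ge0$. As for $\psi$, it follows that $\mu(\phi)>0$, a contradiction. Hence $P_j\phi=0$, and $\|R_j\|<z^j$ forces $\phi=0$.

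Since $\mu(\psi)\neq0$ excludes a Jordan block, $z^{-n}\mathcal L^n\to\psi\otimes\mu$ in norm. By (14), $Z_n=O(z^n)$. By (13), $z^{-n}Z_n^{\rm late}$ is uniformly small for large $M$. Therefore $\mu$ is finite, and

$$z^{-n}\pi\mathcal L^n\phi\to\pi(\psi)\mu(\phi)\qquad\text{for every bounded }\phi. \tag{15}$$

Taking $\phi=1$ proves (9), with $\zeta_R(p)=p-\log_\lambda z$.

Finally, at fixed $n$, the times $t$ for which $[t,t+\tau]$ meets an eddy shorter than $\tau$ have density smaller than any power of $\tau$. They are negligible by the Cauchy–Schwarz inequality. The left side of (10) therefore equals

$$l_n^{p-1}\,\overline{\sum}_{J,J'\text{ adjacent}}\big||J|^{-1}-|J'|^{-1}\big|^{p-1}.$$

The pairs whose last common ancestor is $j$ levels up contribute $\pi\mathcal L^{n-j}\phi_j$ to this sum, where $0\le\phi_j\le Cx_-^{j(1-p)}\le C\Gamma^j$ by (5). The root contributes $O(\Gamma^n)$, and $\phi_1>0$ on alive inputs. Equation (15) and dominated convergence give (10). ∎

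## 3 Analytical results

We now compute the renormalization. Let $I_i$ be the consecutive eddies of level $n$, with lengths $L_i$. Let $J_i$ be the eddy of level $n+1$ that ends at the first update at or after the end of $I_i$. Write $e_i=|J_i|$, and let $o_i\le e_i$ be its overshoot beyond $I_i$.

The children of $I_i$ have total length $L_i+o_i-o_{i-1}$. Apply (3) with $F(x)=x$ and with $F(x)=x^r$, eliminate $\mathbb EN$, and sum by parts. The boundary term is $o(T)$ by (4). We obtain the exact relation

$$Z_{n+1}=\bar z\,\Big[Z_n+\overline{\sum_i}\,o_i\,(L_i^{-p}-L_{i+1}^{-p})\Big],\qquad \bar z=\frac{m_r}{m_1}. \tag{16}$$

Without the last sum, this is (2) with $\alpha=1$. The rest of the renormalization is thus caused by eddies that outlive their parents.

A second exact relation concerns $W_n=\overline\sum_iL_iL_{i+1}^{-p}$. The immediate predecessors of the children of $I_i$ have total length $L_i+(o_i-e_i)-(o_{i-1}-e_{i-1})$. This also holds when there are no children. Each new multiplier is independent of the preceding eddy, so

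$$W_{n+1}=m_{-p}\Big[Z_n+\overline{\sum_i}\,(o_i-e_i)(L_i^{-p}-L_{i+1}^{-p})\Big]. \tag{17}$$

When an eddy typically has many children, (16) and (17) close up to an error beyond all orders. Define

$$\kappa=\frac{m_2}{2m_1}=\frac{\mathbb EA^{-2}}{2\lambda\,\mathbb EA^{-1}},\qquad g=\frac{m_1m_{-p}}{m_r}=\frac{\mathbb EA^{-1}\,\mathbb EA^p}{\mathbb EA^{p-1}}.$$

**Theorem 2.** *Let $X=\delta Y$, where $Y$ has a fixed law satisfying (H), and fix $p\ge0$. For small $\delta$, Theorem 1 applies. For every $M$, as $\delta\to0$,*

$$\zeta_R(p)=\zeta_0(p-1)-\zeta_0(-1)-\log_\lambda\big(\rho_p+O(\delta^M)\big), \tag{18}$$

*where $\rho_p$ is the larger root of*

$$\rho^2-(1+\kappa+\kappa g)\,\rho+2\kappa g=0. \tag{19}$$

*Proof.* Since $U\le C/\delta$, we have $x_+\le C\delta^{1-1/k}$ and $x_-\ge\delta^{1+1/k}/C$. Thus (8) holds for $k=2p+3$ and small $\delta$.

We use the renewal theorem with a rate [14]. For independent positive steps $Y$ with a density and all moments finite, the joint law of the age and the overshoot at time $t$ converges in total variation faster than any power of $t$. Their moments are bounded uniformly in $t$. Hence the mean overshoot and the mean length of the crossing step tend to $\mathbb EY^2/(2\mathbb EY)$ and $\mathbb EY^2/\mathbb EY$, again faster than any power.

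Condition on level $n$ and on the next level up to $J_{i-1}$. If $e_{i-1}\le L_i/2$, the means of $o_i$ and $e_i$ are $\kappa L_i$ and $2\kappa L_i$, with errors at most $C\delta^ML_i$. Otherwise the errors are at most $Ce_{i-1}$. Substituting these values in the brackets of (16) and (17) therefore costs at most

$$C\,\overline{\sum_i}\,(L_i^{-p}+L_{i+1}^{-p})\big(\delta^ML_i+e_{i-1}^{M+1}L_i^{-M}\big). \tag{20}$$

Consider the triples $(J_{i-1},I_i,I_{i+1})$ whose last common ancestor is a given unit eddy, with $I_i$ in generation $j$. Either $J_{i-1}$ or $I_i$ is the last descendant, in its generation, of one of the $N$ children. So at most $2N$ different eddies $J=J_{i-1}$ occur.

For each such $J$, let $L_+$ and $L_-$ be the extreme lengths of the eddies $I_i,I_{i+1}$ occurring with it. No eddy occurs with more than two different $J$. There are at most $1+|J|/L_-$ terms with this $J$, and their sum is at most

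$$C\,(1+|J|/L_-)\,L_-^{-p}\big(\delta^ML_++|J|^{M+1}L_-^{-M}\big).$$

Apply (5) to each monomial with $k=2(p+2M+3)$, recalling that $J$ is in generation $j+1$. This bounds (20) by (7), with

$$B_j=C\delta^{M-1}(C\delta^{\,r-1/2})^j .$$

Put $\xi_n=W_n/Z_n$, so that $\xi_0=1$, and take $M\ge2$. Assume inductively that $Z_{i+1}\ge\bar zZ_i/2$ for $i<n$ and that $\xi_n\le2\max(1,g)$. Since $\bar z$ is a constant times $\delta^{r-1}$, the error (20) is at most

$$C\delta^{M-1}Z_n\sum_j(C\delta^{1/2})^j\le C\delta^{M-1}Z_n .$$

Equations (16) and (17) become

$$\frac{Z_{n+1}}{\bar zZ_n}=1+\kappa(1-\xi_n)+O(\delta^{M-1}),\qquad \xi_{n+1}=g\,\frac{1-\kappa(1-\xi_n)}{1+\kappa(1-\xi_n)}+O(\delta^{M-1}),$$

with constants independent of $n$. Here $\kappa=O(\delta)$ and $g$ does not depend on $\delta$, so the induction closes.

The map acting on $\xi$ is a contraction with ratio $O(\delta)$. For large $n$, $\xi_n$ is therefore within $O(\delta^{M-1})$ of its fixed point $\xi$. Setting $\rho=1+\kappa(1-\xi)$ gives $\xi=g(2-\rho)/\rho$, which is (19). This root is near 1, while the other is $O(\delta)$. As $M$ is arbitrary, (18) follows from (6). ∎

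Let us specialize to log-normal multipliers, with $\ln A$ of fixed variance $s^2>0$. Then $g=e^{s^2p}$ and $\rho_p=1-\kappa(g-1)+O(\kappa^2)$. The only value of $\alpha$ that makes (2) correct at order $p>0$ is

$$\alpha(p)=1+\kappa\,\frac{e^{s^2p}-1}{s^2p}+O(\kappa^2). \tag{21}$$

The coefficient of $\kappa$ is strictly increasing in $p$. Given any two distinct positive orders, no single $\alpha$ fits both when $\delta$ is small. Formula (2) is therefore not exact, and log-normal multipliers do not produce log-normal exponents.

We next keep the ratio of turnover times fixed and make the fluctuations rare. Let $X=Y/\beta$, with $\beta>1$. With probability $1-q$ we take $Y=1$. With probability $q$ the eddy is a *defect*, and $Y$ is drawn from a law $G$ with compact support in $(0,\beta)$.

The answer involves a chain of random roundings. For independent $\Theta_i$, uniform on $[0,1)$, define

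$$N_0=1,\qquad N_i=\max\{0,\lceil\beta N_{i-1}-\Theta_i/y\rceil\},\qquad\Lambda(y)=y\lim_{i\to\infty}\beta^{-i}\,\mathbb EN_i. \tag{22}$$

Given $\beta N_{i-1}=t$, the mean of $N_i$ is $t+d_y(t)$, where

$$d_y(t)=\sum_{m\ge0}\min\{1,y(t-m)_+\}-t$$

is bounded in $t$. Hence the limit exists, and

$$\Lambda(y)=y\Big[1+\sum_{i\ge1}\beta^{-i}\,\mathbb E\,d_y(\beta N_{i-1})\Big]. \tag{23}$$

**Theorem 3.** *Let $\beta>1$ be transcendental and $p\ge0$. As $q\to0$,*

$$\limsup_{n\to\infty}\left|\Big(\frac\lambda\beta\Big)^p\frac{S_p(n+1)}{S_p(n)}-1-q\int(y^{-p}-1)\,\Lambda(y)\,G(dy)\right|=o(q). \tag{24}$$

The bare process satisfies the same formula with $\Lambda=1$. The dynamics thus replaces the defect law $G$ by $\Lambda G$.

*Proof.* Put $x=1/\beta$, and let $\Delta_n$ be the last sum in (16). Its $i$-th term involves the triple $(J_i,I_i,I_{i+1})$, whose members all touch the end of $I_i$. The term vanishes unless there is a defect on one of the three ancestral lines, below the last common ancestor.

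We first bound the contribution of a unit last common ancestor, with $I_i$ in generation $j$. It has a bounded number of children. Fix the child $I'$ from which $J_i$ descends. Then $I_{i+1}$ descends from a later child, and $J=J_i$ is the last descendant of $I'$ in generation $j+1$. As in Theorem 2, the corresponding terms add up, in absolute value, to at most

$$|J|\,(1+|J|/L_-)\,L_-^{-p}. \tag{25}$$

Let $d\le j$ be the first generation in which one of the three lines has a defect. If $d=1$, let $\mathcal W$ be the set of all children.

If $d\ge2$, the three ancestors in generation $d-1$ have length $x^{d-1}$. Since $X$ is bounded by a constant below 1, the descendants of any eddy $I$ stay within $C|I|$ of it. The three ancestors thus lie within $Cx^d$ of each other. They also lie within $Cx^d$ of the end $f$ of the generation-$(d-1)$ descendants of $I'$, because $f$ separates the first from the last. Let $\mathcal W$ be the set of eddies of generation $d$ that start within $Cx^d$ of $f$ and whose parent has length $x^{d-1}$.

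In both cases $\mathcal W$ contains the three ancestors in generation $d$. It has a bounded number of members, all of length comparable to $x^d$. Membership is decided before the eddy's multiplier is drawn, so $\mathcal W$ contains a defect with probability $O(q)$.

Condition on generation $d$, and estimate (25) by Hölder's inequality and (4) for the descendants of $\mathcal W$. Taking $k$ large and then $q$ small makes $x_\pm$ arbitrarily close to $x$. Summing over $d$ and $I'$, we obtain, for any fixed $\gamma>1$,

$$B_j=Cq\,j\,(\gamma x^r)^j.$$

Choose $\gamma^2x<1$. If $Z_{i+1}\ge x^{-p}Z_i/\gamma$ for $i<n$, then $B_jZ_{n-j}\le Cq\,j(\gamma^2x)^jZ_n$. Induction with (7) and (16) gives, uniformly in $n$,

$$Z_{n+1}/Z_n=x^{-p}(1+O(q)). \tag{26}$$

For $n>K$, it also shows that the triples which do not descend from a single eddy of level $n-K$ contribute $q\,o_K(1)Z_n$. Here $o_K(1)$ tends to zero as $K\to\infty$, uniformly in $n$ and $q$.

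It remains to sum over all triples descending from a unit eddy $K$ levels up, with an arbitrary input. Only a bounded number of multipliers is involved. Up to $O_K(q^2)$, we may therefore insert a single defect $D$, of value $y$, in the defect-free configuration, and sum over $D$ with weight $q\,G(dy)$.

Let $D$ be in generation $K-i$, with $0\le i<K$. Let $D_l$ be the total length of its descendants $l$ levels below it. Only the terms at the two ends of its level-$n$ descendants can be nonzero. Each is $O(x^{Kr})$. If both belong to the family, their sum is

$$(D_{i+1}-D_i)\,x^{-Kp}\,(y^{-p}-1), \tag{27}$$

because $D_{i+1}-D_i$ is the outgoing overshoot minus the incoming one.

Generation $K-i$ has $O(x^{i-K})$ members, so it contributes $O(x^ix^{-Kp})$. This is summable in $i$, and we may let $K\to\infty$ with $i$ fixed.

Let $\mathcal E$ be the interval covered by generation $K+1$ in the defect-free configuration. Apart from $O_i(1)$ choices near the ends, a defect outside $\mathcal E$ contributes nothing and a defect inside $\mathcal E$ contributes (27).

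Inside $\mathcal E$, every generation is periodic. When $D$ moves to the next eddy, the phases of the $i+1$ finer generations advance by $(\beta,\beta^2,\dots,\beta^{i+1})$ modulo 1. The numbers $1,\beta,\dots,\beta^{i+1}$ are rationally independent. By Weyl's theorem, averages of a Riemann integrable function of the phases converge to its integral, uniformly in the initial phases. This applies to the ratios $D_l/x^{K-i}$, which are bounded and piecewise constant.

For independent uniform phases, the input of $D$ is $u_l=x^{K-i+l}\Theta_l$, $1\le l\le i+1$. Its descendants $l$ levels below have length $yx^{K-i+l}$. Their number therefore obeys (22), and $D_l=yx^{K-i+l}N_l$.

There are $|\mathcal E|x^{i-K}+O_i(1)$ choices of $D$ inside $\mathcal E$. Summing (27) over them and then over $i$, the series telescopes. The unit eddy contributes

$$q\,x^{-Kp}\Big[|\mathcal E|\int(\Lambda(y)-y)(y^{-p}-1)\,G(dy)+o_K(1)\Big]+O_K(q^2),$$

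uniformly in its input. Its contribution to $Z_{n+1}$ is $|\mathcal E|x^{-(K+1)p}+O_K(q)$. Summing over the eddies of level $n-K$ and using (26), we find

$$\frac{\Delta_n}{Z_n}=q\int(\Lambda(y)-y)(y^{-p}-1)\,G(dy)+q\,o_K(1)+O_K(q^2).$$

Finally, $\bar z=x^{-p}\big[1+q\int y(y^{-p}-1)\,G(dy)+O(q^2)\big]$. Insert both expressions in (16), and let $q\to0$ and then $K\to\infty$. ∎

To first order in $q$, formula (2) amounts to replacing $\Lambda(y)$ by $y^\alpha$. For a binomial multiplier, $G$ is concentrated at one value $y\ne1$. Then (2) holds at this order for every $p\ge0$, with

$$\alpha=\frac{\ln\Lambda(y)}{\ln y}. \tag{28}$$

Since $d_y$ has the sign of $y-1$, this value always exceeds 1.

Now let $y\to1$. We have $|d_y(t)|\le C|y-1|$ uniformly in $t$. For non-integer $t$, the ratio $d_y(t)/(y-1)$ tends to the fractional part $\{t\}$. Dominated convergence in (23) gives

$$\alpha\to\alpha_*(\beta)=1+\sum_{i\ge1}\beta^{-i}\,\mathbb E\{\beta N_{i-1}\}, \tag{29}$$

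where $N_i$ is the chain (22) with $y=1$. In this chain, $\beta N_{i-1}$ is rounded up with probability equal to its fractional part, and down otherwise. In particular, $1<\alpha_*<\beta/(\beta-1)$.

Kolmogorov scaling with $\lambda=2$ corresponds to $\beta=2^{2/3}$. At this value the first six terms of the series are, to three decimals,

$$0.370,\quad0.137,\quad0.137,\quad0.103,\quad0.061,\quad0.034,$$

and the remainder is less than $\beta^{-6}/(\beta-1)<0.107$. For transcendental $\beta$ close to $2^{2/3}$, we conclude that

$$1.84<\alpha_*(\beta)<1.95. \tag{30}$$

## 4 Conclusions and discussions

We have proved that the process of [5] has power laws in space and in time, linked by the bridge relation (10). Its renormalization has two sources, which (16) separates. The weighting of each multiplier by its lifetime gives $\alpha=1$, and the overshoot of children beyond their parents gives the rest. Theorems 2 and 3 evaluate the second effect without a fitted parameter, and (21) shows that a single shift cannot describe it exactly.

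The value (30) is close to the $\alpha\approx2$ measured in [5]. This is a comparison and not a derivation of that measurement, which concerned log-normal multipliers. Theorem 3 concerns rare multipliers and excludes algebraic $\beta$, for which different levels can resonate.

Three questions remain open. Condition (8) is only sufficient, and at $\lambda=2$ it requires weak intermittency, so the existence of the exponents for all orders is not settled. Formula (18) is asymptotic in the ratio of turnover times, and we have not bounded its error at $\lambda=2$. Finally, we have not computed the fusion rule coefficients, which the closure of [6] still takes from simulations.
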